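\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\boldsymbol Q}\newcommand{\A}{\mathcal A}\newcommand{\ft}{\mathfrak t}
\newcommand{\cQ}{\mathscr Q}\newcommand{\cK}{\mathscr K}\newcommand{\cL}{\mathscr L}
\newcommand{\cC}{\mathscr C}\newcommand{\cF}{\mathscr F}\newcommand{\cD}{\mathscr D}
\newcommand{\cY}{\mathcal Y}\newcommand{\APL}{A_{\rm PL}}\newcommand{\IC}{\mathrm{IC}}
\newcommand{\wh}{\widehat}\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator*{\holim}{holim}\DeclareMathOperator*{\hocolim}{hocolim}
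\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Quasi-invariants as equivariant cohomology of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with Weyl group $W$. We prove that, for
every multiplicity function $k$, the algebra $Q_k(W)$ of quasi-invariant
polynomials is the entire rational equivariant cohomology of a closed oriented
smooth $G$-manifold. For positive multiplicities these manifolds can be chosen
nested, starting with $G/T$, so that they realize the filtration of the
polynomial ring by quasi-invariants. Such manifolds were known in rank one. In
higher rank, the quasi-flag manifolds of Berest, Liu and Ramadoss are singular
spaces which realize $Q_k(W)$ in even degrees and have additional odd
cohomology. Our proof is by stratified rational surgery. Its target is a diagram
of algebras of quasi-invariant differential forms. The final obstruction lies in
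the Witt group of $\Q$, and we use intersection cohomology to show that it
vanishes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Fix a compact connected Lie group $G$ and a maximal torus $T$, with Weyl group
$W$ and positive roots $\mathcal R_+$. Homology and cohomology are rational
throughout, and $S=H^*(BT)$. By Borel's theorem, the flag manifold satisfies
\[
H^*_G(G/T)=S,\qquad H^*_T(G/T)=S\otimes_{S^W}S,\qquad
H^*(G/T)=S/\langle S^W_+\rangle .
\]
Given a $W$-invariant function $k$ on the roots with values in
$\mathbb Z_{\ge0}$, the algebra of \emph{quasi-invariants} of Chalykh and
Veselov \cite{CV} is
\[
Q_k(W)=\{p\in S:\ s_\alpha p\equiv p \bmod \alpha^{2k_\alpha}
\text{ for all }\alpha\in\mathcal R_+\}.
\]
It is Gorenstein, and free of rank $|W|$ over $S^W$ \cite{FV,EG,BEG}. Hence
$Q_k(W)/\langle S^W_+\rangle$ satisfies Poincar\'e duality. These are the
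properties that $Q_k(W)$ would have if it were the equivariant cohomology of a
closed oriented $G$-manifold without odd cohomology.

Berest and Ramadoss \cite{BR} asked for a topological realization of the
algebras $Q_k(W)$ and of the inclusions between them, and gave one for $G=SU(2)$.
In an appendix to \cite{BR}, Feigin and Feldman realize the rank one algebras by
$SU(2)$-actions on the spheres $\bS^{4k+2}$. For general $G$, Berest, Liu and
Ramadoss \cite{BLR} constructed $G$-spaces which they call quasi-flag manifolds.
These are built from spheres glued along the Bruhat graph, and are not manifolds
in general. The even part of their equivariant cohomology is $Q_k(W)$, but in
higher rank the odd part is usually nonzero \cite[Sections 3 and 6]{BLR}.

The aim of this paper is to show that the manifolds suggested by the Gorenstein
property exist for all $G$ and all $k$.

\subsection{Main results}
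\begin{theorem}\label{main}
For every multiplicity $k$ there is a closed connected oriented smooth
$G$-manifold $M_k$ of dimension $2\sum_{\alpha\in\mathcal R_+}(2k_\alpha+1)$,
containing $M_0=G/T$ as an orbit, with the following properties.
\begin{enumerate}
\item $M_k^T=(G/T)^T$, and restriction to $G/T$ is an isomorphism
\[
H^*_G(M_k)\ \xrightarrow{\ \sim\ }\ Q_k(W)\subseteq S .
\]
Moreover, $Q_k(W)$ with zero differential is a cdga model of $EG\times_GM_k$.
\item If $k\le k'$ and the two functions vanish on the same roots, then $M_k$ is
an invariant submanifold of $M_{k'}$. These inclusions are compatible with one
another and induce the inclusions $Q_{k'}(W)\subseteq Q_k(W)$.
\end{enumerate}
\end{theorem}

Thus constant multiplicities give a tower $G/T\subset M_1\subset M_2\subset\cdots$
of closed $G$-manifolds. Write $\bQ_m(W)$ for the algebra of quasi-covariants of
\cite{BC,BLR}. It consists of the functions $f:W\to S$ with
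$f(w)\equiv f(s_\alpha w)\bmod\alpha^{m_\alpha}$ for all $w$ and $\alpha$.

\begin{cor}\label{maincor}
We have $H^*_T(M_k)\cong\bQ_{2k+1}(W)$ and
$H^*(M_k)\cong Q_k(W)/\langle S^W_+\rangle$. The union of the $M_k$ over all
positive $k$ has equivariant cohomology $H^*(BG)$.
\end{cor}

\begin{theorem}\label{simply}
If all $k_\alpha$ are positive, there is a simply connected manifold $M_k$
satisfying the assertions of Theorem~\ref{main} other than $(2)$.
\end{theorem}

\begin{example}
For $G=SU(3)$, the manifold $M_k$ has dimension $12k+6$, six $T$-fixed points,
and Poincar\'e polynomial $1+2t^{6k+2}+2t^{6k+4}+t^{12k+6}$. For $k>0$ we have
$H^2(M_k)=0$. So no symplectic manifold, and in particular no smooth complex
projective variety, has this cohomology.
\end{example}

The freeness theorem for quasi-covariants \cite{BC} is an input to our proof, so
we do not obtain a new proof of it. The axioms of \cite{BR} also ask for an
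action of $W$ on each space and for maps between all comparable multiplicities.
We do not construct a $W$-action commuting with $G$, nor maps $M_k\to M_{k'}$
when $k\neq0$ and $k'$ have different supports.

\subsection{Method and related work}
We take $M_k=G\times_NX$, where $N$ lies in the normalizer of $T$ and $X$ is a
closed $N$-manifold. Induction from the normalizer is taken from
\cite[Section 5]{BLR}, where it is applied to a union of spheres. Our $X$ is the
zero set of invariant functions on a representation of $N$. We correct its
cohomology one stratum at a time.

The general scheme combines the rational surgery of Sullivan \cite{Su} and Barge
\cite{Ba} with the stratified surgery of Browder and Quinn \cite{BQ}. The strata
of $X$ may have more than half its dimension, so the algebra $Q_k(W)$ alone is
not an adequate target: we need compatible models for all open strata and their
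links. Section~\ref{S2} constructs these as algebras of \emph{quasi-invariant
forms}. Section~\ref{S3} constructs the initial manifolds and sets up the
induction. Section~\ref{S4} carries out the surgery. When the rank of a stratum
is divisible by four, there is an obstruction in the Witt group of $\Q$.
Section~\ref{S5} shows that it vanishes, because our orbit spaces are Witt spaces
in the sense of Siegel \cite{Si} and a reflection reverses the orientation of
the model. (The Witt condition for semifree circle quotients was studied by Lott
\cite{Lo}.) The main results are deduced in Section~\ref{S6}.

Other related work includes \cite{BLR2}, where iterated joins realize
Cohen--Macaulay algebras that resemble $Q_k(W)$ but differ from it in higher
rank, and Zoller's characterization \cite{Zo} of the equivariant cohomology
algebras of finite $T$-CW complexes.

\section{Quasi-invariant forms}\label{S2}
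In this section we construct the algebraic target of the surgery and prove that
it satisfies descent and a form of duality.

\smallskip\noindent\emph{Notation.}
The case $k=0$ is trivial. Fix a nonempty set $\A$ of roots, taken up to sign and
stable under the Weyl group, and consider only multiplicities with support $\A$.
The algebra $Q_k$ involves only the reflections $s_\alpha$, $\alpha\in\A$. Until
Section~\ref{S6}, $W$ denotes the group that they generate, and $N$ its preimage
in $N_G(T)$. Let $\ft$ be the Lie algebra of $T$, and $\ell=\dim\ft$. We write
$\APL$ for Sullivan's functor \cite{BG}. Diagrams of cdgas are taken in the
$\infty$-category of cdgas, and tensor products are derived.

\subsection{Flats}
Let $\Omega=\A\times\{1,2,\dots\}$. For $\omega=(\alpha,j)$ put
$e_\omega=\alpha^2$, and call $\alpha$ the root of $\omega$. For finite
$\eta\subset\Omega$, let $e_\eta=\prod_{\omega\in\eta}e_\omega$, and let
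$e_{\eta,\alpha}$ be the product of the factors with root $\alpha$. A \emph{flat}
is a set
\[
F=\{(\alpha,j):\ \alpha\in\A\cap\mathfrak h,\ j\le k_\alpha\},
\]
where $\mathfrak h\subseteq\ft^*$ is a linear subspace and $k$ is a multiplicity.
Flats are closed under intersection. Each finite $\nu\subset\Omega$ lies in a
smallest flat $\langle\nu\rangle$, whose roots have the same span as those of $\nu$.

For a flat $F$, let $W_F$ be the parabolic subgroup generated by the reflections
in its roots, and $N_F\subseteq N$ its preimage. Let $T_F$ be the identity
component of the common kernel of these roots, $\ft_F$ the span of their coroots,
and $S_F=H^*(B(T/T_F))\subseteq S$. The torus $T_F$ is central in $N_F$, and
$W_F$ preserves every flat containing $F$. Put
\[
Q_F=\{p\in S:\ s_\alpha p\equiv p\bmod e_{F,\alpha}\text{ for all }\alpha\}.
\]

\smallskip\noindent\emph{Convention.}
When we work \emph{below} a fixed flat $\Theta\ne\varnothing$, we write
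$T,N,W,S$ for $T/T_\Theta$, $N_\Theta/T_\Theta$, $W_\Theta$, $S_\Theta$, but keep
$\ft$ unchanged. This only removes a tensor factor $H^*(BT_\Theta)$ from
equivariant objects. We then put
\[
r=\dim T,\qquad d=4|\Theta|,\qquad n=d-r .
\]
Note that $n\ge3r\ge 3$, and that $n\ge6$ if $n$ is even.

\smallskip
Work below $\Theta$. For $\eta\subseteq\Theta$ define
\[
\bQ_\eta=\{f:W\to S\ :\ f(w)\equiv f(s_\alpha w)\bmod e_{\eta,\alpha}
\text{ for all $w$ and all roots $\alpha$ of $\Theta$}\}.
\]
The group $W$ acts on functions by $(vf)(w)=v\,f(v^{-1}w)$. Evaluation at $1$
gives $\bQ_\Theta^W=Q_\Theta$.

\begin{lemma}\label{free}
For a flat $F\subseteq\Theta$, the $S$-module $\bQ_F$ is free, and
$e_F^{-1}\sum_w\det(w)f(w)g(w)$ is a perfect $S$-valued pairing on it.
\end{lemma}
\begin{proof}
For every finite Coxeter group and every invariant $k$, the module $\bQ_{2k}$ is
free over the polynomial ring (\cite[Proposition 8.1]{BC}; see
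\cite[Section 2.3]{BLR}). Our $\bQ_F$ is a sum of copies of this module for
$W_F$. It therefore suffices to check the pairing at primes of height one. At a
root $\alpha$ of $F$, the module splits over the pairs $\{w,s_\alpha w\}$. Each
summand has the basis $(1,1)$, $(e_{F,\alpha},0)$, whose Gram matrix is a unit
times $\bigl(\begin{smallmatrix}0&1\\1&e_{F,\alpha}\end{smallmatrix}\bigr)$. At
the other primes $e_F$ is a unit and there are no congruences.
\end{proof}

\subsection{The diagram of quasi-invariant forms}
For finite $\nu\subset\Omega$ consider the Koszul algebra
\[
\cK_\nu=S_{\langle\nu\rangle}\otimes\Lambda(u_\omega:\omega\in\nu),\qquad
\deg u_\omega=3,\quad du_\omega=e_\omega .
\]
A \emph{chain} is a nonempty sequence of flats
$c=(F_0\subsetneq\dots\subsetneq F_p)$. We always write $F_0$ and $F_p$ for its
ends, and identify a flat with a one-term chain. The poset
\[
U_c=\{\nu\subseteq F_p:\ \langle\nu\cap F_i\rangle=F_i\text{ for all }i\}
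\]
has a largest element. Put $\cK_c=\holim_{\nu\in U_c}\cK_\nu$. Explicitly, this
is the algebra of compatible polynomial forms on the simplices
$\nu_0\subseteq\dots\subseteq\nu_j$ of $U_c$, with values in $\cK_{\nu_j}$. The
group $W_{F_0}$ acts on it.

Let $J_\alpha(F,\nu)$ be the product of the dg ideals $(e_\omega,u_\omega)$ over
the $\omega\in F$ with root $\alpha$, where $u_\omega$ is omitted if
$\omega\notin\nu$.

\begin{defi}
The algebra $\cQ_c$ of \emph{quasi-invariant forms} consists of the
$\varphi\in\cK_c$ such that $\varphi-s_\alpha\varphi$ takes values in the ideals
$J_\alpha(F_0,\nu)$, for every root $\alpha$ of $F_0$. It contains the algebra of
invariant forms $\cL_c=\cK_c^{W_{F_0}}$. Replacing $S_{\langle\nu\rangle}$ by $S$
gives algebras $\cL_c^+\subseteq\cQ_c^+\subseteq\cK_c^+$.
\end{defi}

For $c'\subseteq c$, the map $U_c\to U_{c'}$, $\nu\mapsto\nu\cap\max c'$, induces
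$\cK_{c'}\to\cK_c$. In this way all these algebras are $W$-equivariant diagrams
on the poset of chains. Since $S$ is obtained from $S_{F_p}$ by adjoining
$W_{F_p}$-invariant variables, $\cQ_c^+\simeq\cQ_c\otimes_{\cL_c}\cL_c^+$.

The coefficient of the monomial $u_\tau$ in an element of $J_\alpha(F,\nu)$ is an
arbitrary multiple of $e_{F\sm\tau,\alpha}$. So, below $\Theta$, the functions
$f:W\to S\otimes\Lambda(u_\omega:\omega\in\nu)$ with
$f(w)-f(s_\alpha w)\in J_\alpha(F,\nu)$ form the algebra
\begin{equation}\label{spline}
\bQ_{F,\nu}=\bigoplus_{\tau\subseteq\nu}\bQ_{F\sm\tau}\,u_\tau .
\end{equation}
The map $\varphi\mapsto(w\varphi)_w$ identifies quasi-invariant forms with
invariant forms taking values in the algebras \eqref{spline}. For a single chain
$c$ one uses $W_{F_0}$ here in place of $W$.

\begin{prop}\label{descent}
For every flat $F$, the constant forms give a quasi-isomorphism
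$Q_F\to\holim_c\cQ_c^+$, where $c$ runs over the chains of flats contained in $F$.
\end{prop}
\begin{proof}
Write $\Theta$ for $F$; we shall not use that its roots generate $S$. Let $\Pi$
be the poset of pairs $(c,\nu)$ with $\nu\in U_c$, ordered by inclusion in both
entries. The homotopy limit is the $W$-invariant part of $\holim_\Pi\bQ_{F_0,\nu}$.
Filter \eqref{spline} by $|\tau|$. The term indexed by $\tau$ is the functor equal
to $\bQ_{F_0\sm\tau}$ if $\tau\subseteq\nu$ and to $0$ otherwise. It factors
through
\[
\Pi\to(2^{\Theta\sm\tau})^{\rm op}\times2^\tau,\qquad
(c,\nu)\mapsto(F_0\sm\tau,\ \nu\cap\tau).
\]

We claim that restriction along this map preserves homotopy limits. The comma
poset over $(\eta,\tau')$ consists of the $(c,\nu)$ with $F_0\supseteq\eta$ and
$\nu\subseteq\nu^*:=(\Theta\sm\tau)\cup\tau'$. Enlarging $\nu$ to $\nu^*\cap F_p$
retracts it onto the poset of chains in
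$\{F':\eta\subseteq F'=\langle\nu^*\cap F'\rangle\}$. This set of flats has the
largest element $\langle\nu^*\rangle$. So the comma poset is contractible, which
proves the claim.

The target has the initial object $(\Theta\sm\tau,\varnothing)$. Hence the term
indexed by $\tau$ contributes $\bQ_\Theta$ if $\tau=\varnothing$, and $0$
otherwise. Now take invariants.
\end{proof}

Work below $\Theta$. Let $\partial\cQ$ be the homotopy limit of the $\cQ_c$ over
the chains $c\ne(\Theta)$ ending in $\Theta$. Let $\cQ^{\rm rel}$ be the fibre of
$\cQ_\Theta\to\partial\cQ$. Equivalently, it is the fibre of the restriction from
$\holim_c\cQ_c^+$ to the homotopy limit over the chains not containing $\Theta$.

\begin{prop}\label{dual}
We have $H^0(\cQ_\Theta)=\Q$, $\,H^1(\cQ_\Theta)=H^{n-1}(\cQ_\Theta)=0$, and
$\dim H^*(\cQ^{\rm rel})=\dim H^*(\cQ_\Theta)<\infty$.
\end{prop}
\begin{proof}
The algebra $\cQ_\Theta$ is the $W$-invariant part of
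$\holim_{U_\Theta}\bQ_{\Theta,\nu}$. For $\omega\in\nu$, multiplication by
$e_\omega$ on $\bQ_{\Theta,\nu}$ is null-homotopic. For $\nu\in U_\Theta$ these
elements generate an ideal of finite codimension in $S$, so the cohomology is
finite-dimensional. Also $\bQ_{\Theta,\nu}$ equals $\Q$ in degrees $\le1$, and
$U_\Theta$ is contractible. This gives $H^0$ and $H^1$.

Regard $\nu\mapsto\bQ_{\Theta,\nu}$ as a sheaf on the finite space $2^\Theta$
whose open sets are the upward closed families. Its sections with support in the
closed set $2^F$ form the total fibre of the cube
$(\bQ_{\Theta,\nu})_{\nu\subseteq\Theta\sm F}$. By \eqref{spline}, this is a
shift of $\bQ_Fu_{\Theta\sm F}$. Its cohomology maps isomorphically onto the ideal
$I_F=e_{\Theta\sm F}\bQ_F$ in the global sections $\bQ_\Theta$.

The complement of $U_\Theta$ is the union of the $2^H$, where $H$ runs over the
maximal proper subflats of $\Theta$. For a set $\sigma$ of such flats, let
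$F(\sigma)$ be their intersection, with $F(\varnothing)=\Theta$. The
Mayer--Vietoris spectral sequence for sections over $U_\Theta$ has first page
\[
C=\bigoplus_\sigma I_{F(\sigma)}\,[\,|\sigma|\,],
\]
whose differential is the alternating sum of the inclusions. The higher
differentials vanish. Indeed, they lower polynomial degree, while they preserve
the additional grading in which linear polynomials have weight $1$ and the
$u_\omega$ have weight $2$. Hence $H^*(\cQ_\Theta)\cong H^*(C)^W$.

Put $C'=\bigoplus_\sigma\bQ_{F(\sigma)}[-|\sigma|]$, again with the differential
given by inclusions. By Lemma~\ref{free},
$C'\cong\mathrm{Hom}_S(C,S)[-d]\otimes\det$. Now $C$ is a finite complex of free
modules with finite-dimensional cohomology, and
$\mathrm{RHom}_S(\Q,S)=\det[r]$. By local duality, $H^j(C)$ and $H^{n-j}(C')$ are
dual $W$-modules.

Evaluation at $1\in W$ identifies $(C')^W$ with
$\bigoplus_\sigma Q_{F(\sigma)}[-|\sigma|]$, since $W_{F(\sigma)}$ fixes each
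member of $\sigma$. By Proposition~\ref{descent} and Mayer--Vietoris, this complex
computes $\cQ^{\rm rel}$. So $H^j(\cQ_\Theta)$ is dual to $H^{n-j}(\cQ^{\rm rel})$.
Finally, only constant polynomials contribute to $H^1((C')^W)$. They form the
augmented cochain complex of a simplex, which is acyclic. Thus
$H^{n-1}(\cQ_\Theta)=0$.
\end{proof}

\section{Framed manifolds and their faces}\label{S3}
In this section we identify $\cL$ with the cochains of a linear model, construct
closed manifolds over that model, and state the inductive step.

\subsection{The linear model}
For $\omega=(\alpha,j)$, let $E_\omega$ be the sum of two copies of the real root
plane of $\alpha$. Put $E_F=\bigoplus_{\omega\in F}E_\omega$. The group $N$
permutes the $E_\omega$ and preserves their natural orientations. The equivariant
Euler class of $E_\omega$ is $e_\omega$. Let
$E_F^\circ=\{z\in E_F:\langle\supp z\rangle=F\}$. It is the complement of finitely
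many subspaces of codimension at least $4$, and $T/T_F$ acts on it with finite
stabilizers.

\begin{lemma}\label{conn}
For $F\subseteq\Theta$, the group $N_F$ acts on $E_\Theta/E_F$ through a connected
group which commutes with $T_F$ and preserves all subspaces $E_{F'}/E_F$,
$F\subseteq F'\subseteq\Theta$.
\end{lemma}
\begin{proof}
Divide the $\omega\in\Theta\sm F$ into blocks according to the flat
$\langle F\cup\omega\rangle$. Each $F'\sm F$ is a union of blocks, and $W_F$
preserves each block. The centralizer of $T_F$ in the orthogonal group of a block
is a product of unitary groups and the orthogonal group of the $T_F$-fixed part.
On that part $N_F$ acts with determinant $1$, since the representation is a double.
\end{proof}

Let $\wh E_F$ be obtained from $E_F$ by spherical blow-ups of all $E_{F'}$,
$F'\subsetneq F$, in order of increasing dimension. Let $L_{F,F'}$ be obtained in
the same way from the unit sphere of $E_{F'}/E_F$, using the intermediate flats.
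Then $\wh E_F$ is a manifold with corners with interior $E_F^\circ$ (see
\cite{Ga,AM}). Its closed faces are
\[
\wh E_c=\wh E_{F_0}\times L_c,\qquad
L_c=L_{F_0,F_1}\times\dots\times L_{F_{p-1},F_p},
\]
for the chains $c$ ending in $F$. For $c'\subseteq c$ there is a map
$\wh E_c\to\wh E_{c'}$: forget the factors above $\max c'$, and include the result
as a face.

\begin{prop}\label{linear}
There are compatible $W$-equivariant equivalences of diagrams
$\cK_c\simeq\APL(\wh E_c/T)$ and $\cK_c^+\simeq\APL((\wh E_c)_{hT})$. Hence
$\cL_c\simeq\APL(\wh E_c/N_{F_0})$ and $\cL_c^+\simeq\APL((\wh E_c)_{hN_{F_0}})$.
\end{prop}
\begin{proof}
A point of $\wh E_c$ lies in the interior of a unique face, where it is a tuple of
vectors in successive quotients $E_{F'}/E_F$. Call the union of their supports its
support; it belongs to $U_c$. For $\nu\in U_c$, let $O_\nu$ be the set of points
whose support contains $\nu$. These sets form an open cover, and
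$O_\nu\cap O_{\nu'}=O_{\nu\cup\nu'}$. The unit vectors $z_\omega/|z_\omega|$ define
an equivariant map $O_\nu\to(\bS^3)^\nu$, natural in $c$ and $\nu$. Passing to
interiors shows that it is a homotopy equivalence. Since $T/T_{F_p}$ acts with
finite stabilizers,
\[
\APL(\wh E_c/T)\simeq\holim_{\nu\in U_c}\APL\bigl(((\bS^3)^\nu)_{h(T/T_{F_p})}\bigr).
\]
The space $B(T/T_F)$ is modelled by $S_F$, naturally in $F$. Choosing a primitive
$u_\omega$ of the Euler class on each sphere bundle gives the models $\cK_\nu$,
naturally in $\nu$. These choices are linear, so they can be averaged over $W$.
Pulling back to $BT$ gives the second equivalence.
\end{proof}

\begin{lemma}\label{base}
For every chain $c$, the map $\cQ_{F_0}\otimes_{\cL_{F_0}}\cL_c\to\cQ_c$ is an
equivalence.
\end{lemma}
\begin{proof}
Intersecting $\nu$ with $F_0$ and with its complement gives
$U_c=U_{F_0}\times U'$. Put
$D=\holim_{\nu'\in U'}S_{F_p}\otimes\Lambda(u_\omega:\omega\in\nu')$. By
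\eqref{spline}, the map in question is
\begin{equation}\label{bc}
\cQ_{F_0}\otimes_{\cL_{F_0}}(\cK_{F_0}\otimes_{S_{F_0}}D)^{W_{F_0}}\ \to\
\Bigl(\bigl(\holim_{U_{F_0}}\bQ_{F_0,\nu}\bigr)\otimes_{S_{F_0}}D\Bigr)^{W_{F_0}},
\end{equation}
where $\cK_{F_0}$ refers to the one-term chain and $\bQ_{F_0,\nu}$ is formed below
$F_0$. The preceding proof shows that $D\otimes_{S_{F_0}}\Q$ computes
$H^*(L_c/T_{F_0})$. By Lemma~\ref{conn}, $W_{F_0}$ acts trivially on this
finite-dimensional space. So a minimal equivariant resolution of $D$ is a finite
iterated extension of shifts of $S_{F_0}$, with its standard action. For
$D=S_{F_0}$, the map \eqref{bc} is the identity.
\end{proof}

\subsection{Framed systems}
For generic $x_0\in\ft$, we have $wx_0-w'x_0\in\ft_F$ only if $W_Fw=W_Fw'$. Choose
$\varepsilon>0$ so that, for each $F$, the $\varepsilon$-neighbourhoods of the
distinct subspaces $wx_0+\ft_F$ are disjoint. Define
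\[
Z_F=\{(z,x)\in E_F\times\ft:\
\mathrm{dist}(x,\,W_Fx_0+\ft_{\langle\supp z\rangle})<\varepsilon\}.
\]
This is an open $N_F$-invariant subset of $E_F\times\ft$. For $F'\subseteq F$, its
part over $E_{F'}$ is
\begin{equation}\label{cosets}
\bigsqcup_{W_{F'}w\subseteq W_F}w\,Z_{w^{-1}F'} .
\end{equation}
Consequently $Z_F/N_F$ is the disjoint union, over $F'\subseteq F$, of the strata
\[
Y_{F'}=\bigl(E_{F'}^\circ\times\{x:\mathrm{dist}(x,x_0+\ft_{F'})<\varepsilon\}\bigr)/N_{F'},
\]
and each $Z_{F'}/N_{F'}$ is a closed union of strata.

Below, spheres $\bS^j=\R^j\cup\infty$ carry the trivial action, and supports of
maps refer to the base point $\infty$. Invariant maps to spheres can be smoothed
by averaging, and they have regular values by Sard's theorem. So the
Pontryagin--Thom construction applies to them without any difficulty from
equivariant transversality.

\begin{lemma}\label{initial}
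There are $N_F$-invariant maps $f^0_F:Z_F\to\bS^\ell$ with compact support,
compatible with restriction, such that $f^0_\varnothing$ is the collapse onto a
small ball about $x_0$. For $F\ne\varnothing$, the extension of $f_F^0$ to
$E_F\times\ft$ is null-homotopic through invariant maps with compact support.
\end{lemma}
\begin{proof}
We construct a family of continuous maps $\Phi_F:E_F\times\ft\to\ft/W_F$,
equivariant under $N$, such that
\begin{enumerate}
\item[(i)] $|\Phi_F(z,x)|^2=|z|^2+|x|^2$;
\item[(ii)] $\Phi_F(z,x)$ and $x$ have the same component in $\ft_F^\perp$;
\item[(iii)] on $E_{F'}\times\ft$, $F'\subset F$, the map $\Phi_F$ is $\Phi_{F'}$
followed by $\ft/W_{F'}\to\ft/W_F$.
\end{enumerate}
Start with $\Phi_\varnothing=\mathrm{id}$, and proceed by induction over orbits of
flats. For $F\ne\varnothing$, conditions (i) and (ii) determine everything except
a direction in the pointed convex cone $\ft_F/W_F$. Condition (iii) prescribes
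this direction on a closed subset. Extend it by Tietze's theorem, average over the
stabilizer of $F$ in $N$, which acts linearly on the cone, and normalize.

Let $f_F^0$ be $\Phi_F$ followed by the collapse onto the ball of radius
$\varepsilon/2$ about $x_0$. Its support is compact by (i). By (ii) and (iii), the
support lies in $Z_F$ and the maps are compatible. For $F\neq\varnothing$, moving
the ball out of the chamber $\ft/W_F$ through a wall gives a null-homotopy.
\end{proof}

\begin{defi}
Let $\Lambda$ be a finite set of flats, closed under taking subflats. A
\emph{framed system} on $\Lambda$ is a compatible family of invariant compactly
supported maps $f_F:Z_F\times\R^a\to\bS^{\ell+a}$, $F\in\Lambda$, which is
compatibly homotopic to the suspension of $(f^0_F)$. We require that each $f_F$ be
a smooth submersion near $X_F:=f_F^{-1}(0)$, and that $X_\varnothing$ be a point.
We allow $a$ to be increased by suspension.
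\end{defi}

Each $X_F$ is a closed $N_F$-manifold of dimension $4|F|$, and
$X_{F'}\subseteq X_F$ for $F'\subseteq F$. The normal bundle of $X_F$ is
equivariantly trivial. So $X_F$ is transverse to all orbit type strata, and $N_F$
acts on its orientation by the character $\det$ of $W_F$. The projection
$z:X_F\to E_F$ is transverse to every $E_{F'}$. Put
\[
\wh X_F=X_F\times_{E_F}\wh E_F,\qquad \wh X_c=\wh X_{F_0}\times L_c,\qquad
B_c=\wh X_c/N_{F_0}.
\]
Since $W_F$ also acts by $\det$ on the orientation of $T/T_F$, the space $B_F$ is
a compact oriented orbifold with corners. For the same reason $Y_F$ is an oriented
orbifold. By \eqref{cosets}, the faces of $B_F$ are the $B_c$ with $c$ ending in
$F$. Attaching the strata one at a time gives
\begin{equation}\label{glue}
(X_F)_{hN_F}\simeq\hocolim_{c\,:\,F_p\subseteq F}\,(\wh X_c)_{hN_{F_0}} .
\end{equation}

By Proposition~\ref{linear}, the maps $z$ make $\APL(B_c)$ a diagram of
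$\cL$-algebras. Up to finite stabilizers, $B_c\to B_{F_0}$ is a bundle with fibre
$L_c/T_{F_0}$, pulled back from the linear model. By Lemma~\ref{conn}, its
monodromy on cohomology is trivial. The Eilenberg--Moore theorem gives
\begin{equation}\label{baseX}
\APL(B_{F_0})\otimes_{\cL_{F_0}}\cL_c\simeq\APL(B_c),\qquad
\APL(B_c)\otimes_{\cL_c}\cL_c^+\simeq\APL((\wh X_c)_{hN_{F_0}}).
\end{equation}

\begin{defi}
A \emph{model} of a framed system is an equivalence $\theta:\cQ_c\to\APL(B_c)$ of
diagrams of $\cL$-algebras, indexed by the chains in $\Lambda$.
\end{defi}

\begin{theorem}\label{step}
Let $\Theta\notin\Lambda$ be a nonempty flat whose proper subflats lie in
$\Lambda$. Every framed system on $\Lambda$ with a model extends to a framed
system on $\Lambda\cup\{\Theta\}$ with a model. For the extended system,
$Q_\Theta\simeq\APL((X_\Theta)_{hN_\Theta})$, and restriction to the point
$X_\varnothing$ induces the inclusion $Q_\Theta\subseteq S$.
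\end{theorem}

\section{Rational surgery}\label{S4}
In this section we prove Theorem~\ref{step}, assuming Proposition~\ref{witt},
which is proved in the next section. We work below $\Theta$, and write $E,X,B,Y$
for $E_\Theta,X_\Theta,B_\Theta,Y_\Theta$. Thus $\dim B=n$ and $\dim Y=n+\ell$.

\subsection{The reference map}
By \eqref{cosets}, the given maps $f_F$ define an invariant map on the part of
$Z_\Theta\times\R^a$ lying over the proper subspaces $E_F$. By homotopy extension,
this map and its homotopy to the suspension of $f^0_\Theta$ extend to
$Z_\Theta\times\R^a$. A function that is smooth on each of finitely many
coordinate subspaces extends smoothly. So we may make the extension $f_\Theta$
smooth and regular near its zero set without changing the $f_F$. This extends the
framed system.

A \emph{modification} is a homotopy of $f_\Theta$ that is constant outside a
compact subset of $Y\times\R^a$. Equivalently, it is a framed bordism of the
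interior $B^\circ\subset Y\times\R^a$ that is constant outside a compact set.
Modifications do not change $\partial B$ or the lower strata.

The model $\theta$ extends uniquely to the chains $c\cup\{\Theta\}$ with
$c\neq\varnothing$. Indeed, by Lemma~\ref{base} and \eqref{baseX}, the values of
both diagrams at $c\cup\{\Theta\}$ are obtained from those at $c$ by base change.
So both are relative left Kan extensions from the chains in $\Lambda$
\cite[Section 4.3.2]{HTT}. We obtain a map of $\cL_\Theta$-algebras
\begin{equation}\label{bdry}
\cQ_\Theta\to\partial\cQ\simeq\APL(\partial B).
\end{equation}
To extend $\theta$ to the remaining chain $(\Theta)$, as a map of diagrams, is to
lift \eqref{bdry} to $\APL(B)$.

Both $\cL_\Theta$ and $\cQ_\Theta$ have finite-dimensional cohomology with
$H^0=\Q$ and $H^1=0$ (for $\cQ_\Theta$ this is Proposition~\ref{dual}). So
$\cL_\Theta\to\cQ_\Theta$ is realized by a fibration $P'_\Q\to P_\Q$ of simply
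connected rational spaces \cite{BG}. Pull it back along the rational homology
equivalence $Y\simeq E^\circ/N\to P_\Q$. We get a fibration $\cY\to Y$ with
$H^*(\cY)=H^*(\cQ_\Theta)$, whose fibre $\Psi$ is a connected nilpotent rational
space. Using a collar, \eqref{bdry} gives a lift of the proper map $B^\circ\to Y$
to $\cY$ outside a compact set.

\begin{lemma}\label{lift}
After a modification, this lift extends over $B^\circ$.
\end{lemma}
\begin{proof}
We use fibrewise stable homotopy theory \cite{CJ}. Over $Y$, the map $f_\Theta$ is
a section of the trivial bundle of spectra with fibre $\Sigma^\infty\bS^\ell$.
Shrink its support to a tubular neighbourhood of $X$. The given lift then lifts
this section, outside a compact set, to the bundle with fibres
$\Sigma^\infty(\bS^\ell\wedge\Psi_+)$.

The fibre of $\Sigma^\infty\Psi_+\to\Sigma^\infty\bS^0$ is a rational spectrum,
namely the reduced rational chain complex $\widetilde C(\Psi)$. So the complete
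obstruction to extending the lifted section lies in the hypercohomology group
\[
H^{\ell+1}_c(Y;\widetilde C(\Psi))\cong H_{n-1}(Y;\widetilde C(\Psi))
\cong H_n(Y,\cY).
\]
The first isomorphism is Poincar\'e duality on the oriented rational homology
manifold $Y$. Now $H_n(Y)=0$, because $E^\circ/T$ is a connected noncompact
orbifold of dimension $n$. Also $H_{n-1}(\cY)=0$ by Proposition~\ref{dual}. Hence
the group vanishes.

After increasing $a$, the extended section consists of a modification $f'$ of
$f_\Theta$ and a map from the open set $\{f'\ne\infty\}$ to $\cY$ over $Y$. Make
$f'$ smooth and regular by a small perturbation, and restrict this map to its zero
set.
\end{proof}

From now on $B$ comes with such a lift, and all modifications carry it along. So
$\theta$ is defined on all chains, and is an equivalence except possibly at
$(\Theta)$. Let $\cC$ be the cone of $\cQ_\Theta\to\APL(B)$, and put
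\[
K_*=\ker\bigl(H_*(B)\to H_*(\cY)\bigr).
\]

\begin{lemma}\label{kernel}
The map $H_*(B)\to H_*(\cY)$ is onto, so that $H^*(\cC)$ is dual to $K_*$. The
intersection pairing of $B$ is nondegenerate on $K_*$. If $K_*=0$, the conclusions
of Theorem~\ref{step} hold.
\end{lemma}
\begin{proof}
Proposition~\ref{descent}, \eqref{glue} and \eqref{baseX} give a cdga map
$Q_\Theta\to\APL(X_{hN})$. Its restriction to $X_\varnothing$ is the inclusion into
$S$, so it is injective on cohomology. We have maps of cofibre sequences
\[
\begin{array}{ccccc}
\cQ^{\rm rel}&\to&\APL(B,\partial B)&\to&\cC\\
\downarrow&&\downarrow&&\|\\
Q_\Theta&\to&\APL(X_{hN})&\to&\cC\\
\downarrow&&\downarrow&&\|\\
\cQ_\Theta&\to&\APL(B)&\to&\cC
\end{array}
\]
The middle row is short exact on cohomology, and therefore so is the bottom row.
This proves the first and last assertions.

By Lefschetz duality and Proposition~\ref{dual}, the terms of the top row have the
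same total Betti numbers as those of the bottom row. So the top row is also short
exact. The map $H^*(\cQ^{\rm rel})\to Q_\Theta$ is zero, since $Q_\Theta$ has no
nonzero finite-dimensional ideal. Hence the image of $H^*(B,\partial B)$ in
$H^*(B)$ maps isomorphically to $H^*(\cC)$, and is a complement of
$H^*(\cQ_\Theta)$. Taking annihilators, $K_*$ is a complement of
$\ker(H_*(B)\to H_*(B,\partial B))$. The latter is the radical of the intersection
pairing.
\end{proof}

\subsection{Surgery below the middle dimension}
Put $q=\lfloor n/2\rfloor$. The orbifold $Y$ has finitely many orbit type strata.
None has codimension one, since $Y$ is oriented. Let $Y_0$ be the union of the
strata of codimension at most two, and let $B_0$ and $\cY_0$ be the parts of
$B^\circ$ and $\cY$ over it.

The normal cone of a stratum of codimension two is a plane modulo a group of
rotations. Identifying it with a plane makes $Y_0$ a smooth manifold. A framed
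submanifold or bordism that is smooth for this structure, or for the orbifold
structure, can be isotoped to be a product in these normal directions. It is then
smooth for both. So ordinary framed surgeries on the manifold $B_0$ are
modifications.

The preimage of $Y_0$ in $E\times\ft$ is the complement, in an open convex set, of
a closed semialgebraic subset of codimension at least three. It is simply
connected. So $\pi_1(Y_0)$ is a quotient of $W$, and is finite.

Next we replace $\cY$ by a fibration of finite type. By attaching finitely many
cells in each dimension, factor $Y\to P_\Q$ through a rational equivalence
$P\to P_\Q$ with $P$ simply connected of finite type. The group $\pi_2(P)$ is
finite, since $H^2(E^\circ/N)=0$. So the homotopy fibre product
$P\times_{P_\Q}P'_\Q$ is simply connected. In the same way, factor the map from $B$
to it through a rationally equivalent simply connected space $P'$ of finite type.
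Replace $\cY$ by the homotopy fibre product $Y\times_PP'$. This maps to the old
$\cY$ and has the same rational homology. Its fibre over $Y$ is connected, of
finite type, and has finite fundamental group. Thus $\pi_1(\cY_0)$ is finite.

\begin{lemma}\label{below}
After a modification, $B_0\to\cY_0$ is $q$-connected, $K_i=0$ unless
$q\le i\le n-q$, and $K_q$ is spanned by the image of $\pi_{q+1}(\cY_0,B_0)$.
\end{lemma}
\begin{proof}
Recall that a map from a compact $m$-manifold to a complex of finite type, covered
by stable normal bundle data, can be made $\lfloor m/2\rfloor$-connected by
finitely many surgeries in the interior \cite[Theorem 1.2]{Wa}.

Let $Y_\sigma$ be a stratum of codimension $b\ge3$. It has the homotopy type of a
finite complex. The part $B_\sigma$ of $B^\circ$ over it is the interior of a
compact $(n-b)$-manifold, and is framed in $Y_\sigma\times\R^a$. For $b\le n$,
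make $B_\sigma\to\cY_\sigma$ $\lfloor(n-b)/2\rfloor$-connected. For large $a$, the
trace of the surgeries embeds as a framed bordism in $Y_\sigma\times\R^a$.

This bordism extends to a modification. After an isotopy, $X$ is pulled back from
its part over $Y_\sigma$ on an invariant tubular neighbourhood of the relevant
compact set. Insert the bordism there, using the distance to the stratum as the
time parameter. The lift to $\cY$ extends by homotopy lifting. Treat the strata in
order of increasing dimension, and finally treat $Y_0$ in the same way.

Filter the pair $(\cY,B^\circ)$ by strata. By the Thom isomorphism, $Y_\sigma$
contributes $H_{i-b}(\cY_\sigma,B_\sigma)$, with twisted coefficients, in degree
$i$. This vanishes for $i\le\lfloor(n+b)/2\rfloor$, and hence for $i\le q+1$. So
$H_i(\cY_0,B_0)\to H_i(\cY,B^\circ)=K_{i-1}$ is onto for $i\le q+1$. The relative
Hurewicz theorem and Lemma~\ref{kernel} finish the proof.
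\end{proof}

\subsection{The middle dimension}
\begin{prop}\label{witt}
If $n=2q$ and $K_*=K_q$, the intersection form on $K_q$ has a Lagrangian subspace.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{step}]
Apply Lemmas~\ref{lift} and \ref{below}. Let $x_1,\dots,x_j$ be a basis of $K_q$ if
$n$ is odd, and a basis of a Lagrangian if $n$ is even. In both cases
$\dim K_*=2j$. After rescaling, $x_i$ is the image of some
$y_i\in\pi_{q+1}(\cY_0,B_0)$. Each $y_i$ determines a regular homotopy class of
immersions $\bS^q\times D^{n-q}\to B_0$, and any embedding in that class can be used
for surgery \cite[Theorem 1.1]{Wa}.

For $n$ odd, general position gives disjoint embeddings. For $n$ even we have
$q\ge3$, and $\pi=\pi_1(B_0)=\pi_1(\cY_0)$ is finite. Multiply each $y_i$ by
$\sum_{g\in\pi}g$. Since $x_i\cdot x_{i'}=0$, all equivariant intersection numbers
$\lambda(y_i,y_{i'})\in\mathbb Z[\pi]$ now vanish. Then the self-intersections
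$\mu(y_i)$ are killed by $2$, and $\mu(2y_i)=4\mu(y_i)=0$. By the Whitney trick
\cite[Theorem 5.2]{Wa}, the classes $2y_i$ are represented by disjoint embeddings.

Let $B^-$ be the complement of their interiors, and $B'$ the result of the
surgeries. The homology of $(B,B^-)$ is $\Q^j$ in degrees $n-q$ and $n$. By
Lemma~\ref{kernel}, $H_{n-q}(B)$ maps onto the first of these groups, while
$H_n(B)=0$. So $B^-$ and $B$ have the same total Betti number. The homology of
$(B',B^-)$ is $\Q^j$ in degrees $q+1$ and $n$. Both groups inject into $H_*(B^-)$,
because the $x_i$ are independent and $H_n(B')=0$.

The total Betti number has therefore dropped by $2j$, and now equals that of $\cY$.
By Lemma~\ref{kernel}, applied to $B'$, the new kernel is zero and the theorem
follows.
\end{proof}

\section{The Witt obstruction}\label{S5}
In this section we prove Proposition~\ref{witt}. We write $\IC$ for the rational
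intersection complex of lower middle perversity, normalized to be $\Q$ in degree
$0$ on the regular part, and $IH^*$ for its cohomology \cite{GM}. A pseudomanifold
is a \emph{Witt space} if its even-dimensional links have no intersection
cohomology in the middle degree. On an oriented Witt space, $\IC$ is self-dual. If
a closed oriented Witt space of dimension divisible by four bounds an oriented Witt
space, the image of the middle intersection cohomology of the latter is a
Lagrangian \cite{Si}.

\subsection{Quotients of doubled representations}
\begin{lemma}\label{wittspace}
Let a torus $T$ of rank $r\ge1$ act linearly, with finite kernel, on a real vector
space $V$ with $V^T=0$. Put $E=V\oplus V$ and $d=\dim E$. Then $E/T$ is a Witt
space, and $IH^i(E/T)=0$ for $i\ge d/2-r$.
\end{lemma}
\begin{proof}
We use induction on $r$. The space $E/T$ is the cone on the quotient $\Sigma$ of
the unit sphere, of dimension $d-r-1$. Consider a point of $\Sigma$ whose
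stabilizer has identity component $T'$, of rank $r'<r$, and put $d'=\dim E^{T'}$.
Near this point, $\Sigma$ is the quotient of $\R^j\times(E/E^{T'})/T'$ by a finite
group preserving the orientation. By induction, $\Sigma$ is a Witt space, and the
stalk of $\IC$ at the point lies in degrees at most $(d-d')/2-r'$.

Let $\Sigma_1,\Sigma_2\subset\Sigma$ correspond to the two summands $V$. The points
of $\Sigma_1$ with a given $T'$ form a set of dimension $d'/2-1-(r-r')$. Adding the
two bounds, we get $H^i(\Sigma_1;\IC)=0$ for $i\ge d/2-r$. The same holds for
$\Sigma_2$.

Rescaling the second summand contracts $\Sigma\sm\Sigma_2$ onto $\Sigma_1$ and
preserves $\IC$. So $IH^*(\Sigma\sm\Sigma_2)=H^*(\Sigma_1;\IC)$. By Verdier
duality, $H^i_{\Sigma_2}(\Sigma;\IC)$ is dual to $H^{d-r-1-i}(\Sigma_2;\IC)$, and
vanishes for $i<d/2$. Hence
\[
IH^i(\Sigma)=0\qquad\text{for }\ d/2-r\le i<d/2 .
\]
This interval contains $(d-r-1)/2$. Both assertions now follow from the cone
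formula.
\end{proof}

\subsection{Proof of Proposition~\ref{witt}}
A skew-symmetric form always has a Lagrangian, so assume that $q$ is even.

\smallskip\noindent\emph{Step 1: a null-bordism.}
Since $X$ is framed in $E\times\ft\times\R^a$, the space $X/T$ is a Witt space by
Lemma~\ref{wittspace}, and its intersection complex is $z^*\IC$. The group $W$
preserves its orientation. Put $H=IH^q(X/T)^W$, with its nondegenerate symmetric
form.

By Lemma~\ref{initial}, $X$ bounds a compact framed $N$-manifold in
$E\times\ft\times\R^a\times[0,1]$. Its quotient by $T$ is again an oriented Witt
space. So $IH^q(X/T)$ has a $W$-stable Lagrangian, and $H$ is hyperbolic.

The map $K_q\subseteq H_q(B)\cong H^q_c(B^\circ)\to H$ preserves the forms up to a
nonzero constant. By Lemma~\ref{kernel}, $H=K_q\oplus K_q^\perp$. By Witt
cancellation, it suffices to show that $K_q^\perp$ is hyperbolic.

\smallskip\noindent\emph{Step 2: cohomology of the model with coefficients.}
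Call a bounded $W$-equivariant complex $\cF$ on $E/T$ \emph{admissible} if, on each
stratum $E_F^\circ/T$, its cohomology sheaves are constant of finite rank with
trivial $W_F$-action. Let $\cD$ be the dualizing complex of $E/T$, shifted by $[-n]$
and twisted by $\det$. Let $\delta$ be the skyscraper sheaf at the origin with stalk
$\det$.

The complexes $\IC$, $\cD$ and $\delta$ are admissible. Indeed, the normal cone of
$E^\circ_F/T$ is $(E/E_F)/T_F$, on which $N_F$ acts through a connected group by
Lemma~\ref{conn}. The twist in $\cD$ cancels the action of $W_F$ on the orientation
of the stratum.

Let $\cF$ be admissible. Its restriction to $E_F^\circ/T$ extends to a locally
constant complex $\wh\cF_F$ on $\wh E_F/T$. The complexes
\[
\cF_c=R\Gamma(\wh E_c/T;\wh\cF_{F_p})^{W_{F_0}}
\]
form a diagram of $\cL$-modules, whose maps are given by restriction to faces and
by the gluing maps of $\cF$. For a diagram $\mathscr A$ of $\cL$-algebras on the
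chains below $\Theta$, define
\[
\Gamma(\mathscr A;\cF)=\holim_c\ \mathscr A_c\otimes_{\cL_c}\cF_c .
\]
This is natural in both arguments and compatible with pairings of complexes.

The natural map
$\APL(B_c)\otimes_{\cL_c}\cF_c\to R\Gamma(\wh X_c/T;z^*\wh\cF_{F_p})^{W_{F_0}}$ is
an equivalence, because truncation reduces it to the case of the constant sheaf.
Gluing the strata as in \eqref{glue} gives
$\Gamma(\APL(B_\bullet);\cF)\simeq R\Gamma(X/T;z^*\cF)^W$. Now $\theta$ is an
equivalence away from the minimal chain $(\Theta)$, and both $\IC$ and $\cD$ restrict
to $\Q$ on $E^\circ/T$. For these two complexes we obtain a cofibre sequence
\begin{equation}\label{cof}
\Gamma(\cQ;\cF)\to R\Gamma(X/T;z^*\cF)^W\to\cC .
\end{equation}

Put $H'=H^q\Gamma(\cQ;\IC)$. By \eqref{cof}, the image of $H'$ in $H$ has
codimension at most $\dim K_q$. It is orthogonal to $K_q$, since its restriction to
$B$ comes from $H^q(\cQ_\Theta)$. So this image is $K_q^\perp$. In other words,
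$K_q^\perp$ is the quotient of $H'$ by the radical of the induced form.

\smallskip\noindent\emph{Step 3: a reflection reverses the form.}
The intersection pairing comes from the $W$-equivariant map $\IC\otimes\IC\to\cD$
that extends multiplication on the regular part. So the form on $H'$ is the
composite
\[
H'\otimes H'\to H^n\Gamma(\cQ;\cD)\to H^n(X/T;z^*\cD)^W=H_0(X/N)=\Q .
\]
Here $X/N$ is connected because $K_0=0$. By \eqref{cof}, the second arrow is an
isomorphism, since $H^*(\cC)$ is concentrated in degree $q<n-1$.

The diagrams $\cQ_c$, $\cL_c$ and $\cF_c$ are $W$-equivariant, although the diagram
$B_c$ need not be. So $W$ acts on $H^*\Gamma(\cQ;\cF)$, compatibly with pairings and
with maps of coefficients. The class of the origin is an equivariant map
$\delta[-n]\to\cD$. Only the chain $(\varnothing)$ contributes to
$\Gamma(\cQ;\delta)$, which is therefore the character $\det$. It maps onto
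$H_0(X/N)$, since its image is spanned by the class of the point $X_\varnothing$.
Hence $W$ acts on $H^n\Gamma(\cQ;\cD)$ by $\det$.

A reflection $s\in W$ thus acts on $H'$ as an involution with
$\langle sx,sy\rangle=-\langle x,y\rangle$. It descends to $K_q^\perp$, where its two
eigenspaces are complementary and isotropic. So $K_q^\perp$ is hyperbolic. \qed

\section{The manifolds $M_k$}\label{S6}
We now deduce the results stated in the Introduction. The letters $T$, $S$ and $W$
have their original meaning again.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix the support $\A$ and the corresponding group $N$. List the flats so that each
comes after all its proper subflats. The map $f^0_\varnothing$ is a framed system on
$\{\varnothing\}$, with the model $\cQ_\varnothing=\Q$. Applying Theorem~\ref{step}
repeatedly gives nested manifolds $X_F$ for all flats $F$.

For a multiplicity $k$ with support $\A$, put
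\[
\Theta_k=\{(\alpha,j):\alpha\in\A,\ j\le k_\alpha\},\qquad
M_k=G\times_NX_{\Theta_k}.
\]
This is a closed manifold of dimension
$\dim G/T+4\sum_{\alpha\in\mathcal R_+}k_\alpha$. It is oriented, since $N$ acts by
$\det$ on the orientations of both $\mathfrak g/\ft$ and $X_{\Theta_k}$. Its Borel
construction is $(X_{\Theta_k})_{hN}$, which has the model $Q_{\Theta_k}=Q_k(W)$. In
particular, $M_k$ is connected.

The $T$-fixed set of $X_{\Theta_k}$ is $z^{-1}(0)=N\cdot X_\varnothing\cong N/T$.
It induces the orbit $G/T\subseteq M_k$. If $[g,x]\in M_k$ is fixed by $T$, then
$g^{-1}Tg\subseteq N$. So $g$ normalizes $T$ and $x$ is $T$-fixed. This proves (1).

The inclusions $X_{\Theta_k}\subseteq X_{\Theta_{k'}}$ give (2), because the
isomorphisms in (1) are all induced by restriction to the same orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Since $Q_k(W)$ is free over $S^W=H^*(BG)$, the Eilenberg--Moore spectral sequence
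gives $H^*_T(M_k)=S\otimes_{S^W}Q_k(W)$ and $H^*(M_k)=\Q\otimes_{S^W}Q_k(W)$. The
first algebra is $\bQ_{2k+1}(W)$ by \cite[Section 2.3]{BLR}. In any fixed degree,
$Q_k(W)=S^W$ once all $k_\alpha$ are large. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simply}]
Letting the centre act trivially and taking products, we may assume that $G$ is
simple and adjoint. For $G=SO(3)$, take the unit sphere in the irreducible
representation of dimension $4k+3$ (compare the appendix to \cite{BR}). Its two
$T$-fixed points are exchanged by $W$. Its equivariant cohomology is
$\Q[\alpha^2,\alpha^{2k+1}]=Q_k(W)$, which is a complete intersection and hence
intrinsically formal.

Suppose that the rank is at least two. We claim that the non-free locus of $M=M_k$
has codimension at least three. By transversality, it suffices to check this for the
action of $N$ on $E_{\Theta_k}\times\ft$. Write $z=(z_\alpha)$, where $z_\alpha$ is a
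tuple of at least two vectors in a root plane. Let $g\ne1$ fix $(z,x)$, and let $w$
be its image in $W$.
\begin{itemize}
\item If $w=1$, some $z_\alpha$ vanishes.
\item If $w\alpha=\beta\ne\pm\alpha$ for some root $\alpha$, then $z_\alpha$ and
$z_\beta$ have the same Gram matrix.
\item Otherwise $w=-1$. Then $x=0$, and the vectors in each $z_\alpha$ are collinear.
\end{itemize}
Each of these conditions has codimension at least three, which proves the claim.

The free part of $M/G$ is an oriented manifold of dimension at least $10$. Kill its
fundamental group by surgeries on $j$ circles. The principal $G$-bundle is trivial
over these circles, so we obtain a $G$-manifold $M'$. Since $H_1^G(M)=H_2^G(M)=0$, we
have $H_2^G(M')\cong\Q^j$. By the claim and the Hurewicz theorem, this group has a
basis of disjoint embedded $2$-spheres in the free part of $M'/G$. After passing to
multiples, their normal bundles and the $G$-bundles over them are trivial, because
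$\pi_2(BSO)$ and $\pi_2(BG)$ are finite. Let $M''$ be the result of surgery on these
spheres.

In the trace of all these surgeries, the $3$-handles cancel the $2$-handles
rationally. So the inclusions of $M$ and $M''$ into the trace are equivalences on
rational equivariant cohomology, and $M''$ satisfies (1). The free part of $M''/G$ is
simply connected, so $\pi_1(M'')$ is generated by the image of $\pi_1(G)$ under an
orbit map. That map is homotopic to one which factors through the simply connected
orbit $G/T$. Hence $M''$ is simply connected.
\end{proof}

\end{document}
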